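# All natural operations on the de Rham complex of Poisson manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Muro proved that the exact Batalin–Vilkovisky operad, which encodes the exterior product and contraction with a Poisson bivector, is quasi-isomorphic to the commutative operad. We prove the same for the operad of *all* multilinear operations on forms that commute with Poisson maps, and likewise for Jacobi manifolds and other geometries. In the Poisson case we describe this operad explicitly and show that it is not generated in bounded arity. We also show that on any connected manifold, every action of a non-positively graded operad on forms by local operators reduces, up to quasi-isomorphism, to the exterior product.

## 1. Introduction

### Previous results

The de Rham complex $\Omega(M)$ of a Poisson manifold $(M,\pi)$ carries the Koszul bracket, a Batalin–Vilkovisky operator and a hypercommutative structure. Sharygin and Talalaev [ST] proved that the Koszul bracket is homotopy abelian; see also [FM, BL].

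The strongest operadic result I know of is due to Guan and Muro [GM]. Let $\mathcal{EBV}$ be the dg operad generated by a commutative product and an operator $i$ of degree $-2$ and order $\le2$ with $[i,[i,d]]=0$. It acts on $\Omega(M)$ with $i=i_\pi$. Their main theorem says that $\mathrm{Com}\to\mathcal{EBV}$ is a quasi-isomorphism. They prove the same for an operad $\mathcal J$ acting on the forms of Jacobi manifolds, and for a variant for supermanifolds. Cirici and Wilson [CW, §2] later extended the resulting hypercommutative triviality statements.

The theorem of [GM] rules out new structures built from $\wedge$ and $i_\pi$. It does not address other operations on forms.

Natural operations on forms of manifolds without extra structure are classified in [Pa, FH, NS]. For symplectic manifolds of fixed dimension, there are results on unary and binary operators (see [Gr]) and on operators on functions [Mt, RS]. To my knowledge, the operad of all natural operations on forms of Poisson manifolds has not been determined, and neither has its cohomology.

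### Definitions

Operads are dg operads over $\mathbb R$ with components in arities $n\ge1$. We write $\mathrm{Com}(n)=\mathbb R\mu_n$, where $\mu_n$ acts on forms as the $n$-fold exterior product. An operation $T:\Omega(M)^{\otimes n}\to\Omega(M)$ of degree $k$ has differential
$$\partial T=d\circ T-(-1)^kT\circ d^{\otimes},$$
where $d^\otimes$ is the differential of $\Omega(M)^{\otimes n}$.

Let $\mathcal S$ be a category of manifolds with structure. A *natural operation* of arity $n$ and degree $k$ is a family of $\mathbb R$-linear maps $T_M:\Omega(M)^{\otimes n}\to\Omega(M)$ of degree $k$, one for each object, commuting with pullback along all morphisms. We assume no continuity, no finiteness of order, and no polynomial dependence on the structure. Natural operations form a dg operad $\mathrm{Nat}_{\mathcal S}$.

Fix integers $r_a,w_a\ge1$, with $a$ in some index set. Consider manifolds with a family $\tau=(\tau_a)$ of tensor fields $\tau_a\in\Gamma(TM^{\otimes r_a})$. A morphism $(M,\tau)\to(M',\tau')$ is a smooth map $f$ such that each $\tau_a$ is $f$-related to $\tau'_a$. The *cone* on $(M,\tau)$ is
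$$C(M,\tau)=\big(M\times\mathbb R,\ (t^{w_a}\tau_a)\big),$$
where $t$ is the coordinate on $\mathbb R$. Call a full subcategory *conical* if it contains every $(M,0)$ and is closed under taking cones.

For polyvector fields $u,v$ on $M$ we have $[t^au,t^bv]=t^{a+b}[u,v]$. Hence any system of weighted homogeneous equations in wedge products and Schouten brackets defines a conical category. Examples, with all $w_a=1$, are:

- the category $\mathrm{Pois}$ of Poisson manifolds and Poisson maps;
- the category $\mathrm{Jac}$ of Jacobi manifolds, defined by $[\pi,\pi]=2\eta\wedge\pi$ and $[\eta,\pi]=0$;
- manifolds with a family of compatible Poisson structures;
- manifolds with arbitrary polyvector fields of prescribed degrees.

### New results

**Theorem A.** *For every conical category $\mathcal S$, in particular for $\mathrm{Pois}$ and $\mathrm{Jac}$, the inclusion $\mathrm{Com}\to\mathrm{Nat}_{\mathcal S}$ is a quasi-isomorphism.*

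Together with [GM], this shows that $\mathcal{EBV}\to\mathrm{Nat}_{\mathrm{Pois}}$ and $\mathcal J\to\mathrm{Nat}_{\mathrm{Jac}}$ are quasi-isomorphisms. The image of $\mathcal{EBV}$ is generated in arities $\le 2$. The next theorem shows that Theorem A covers many more operations.

**Theorem B.** *There is no $r$ such that $\mathrm{Nat}_{\mathrm{Pois}}$ is generated by its operations of arity $\le r$.*

The operad nevertheless has an explicit description. Let $L_N$ be the free Lie algebra on $N$ variables. Let $W_N^q$ be the multilinear part of $\mathrm{Sym}(L_N)\otimes\Lambda^q(dL_N)$, the space of algebraic $q$-forms on the free Poisson algebra. It is finite-dimensional and is spanned by the expressions
$$\ell_1\cdots\ell_s\,d\ell_{s+1}\cdots d\ell_{s+q},$$
where the $\ell_j$ are Lie monomials that together contain each variable exactly once. An element $F\in W_N^q$ can be evaluated on $N$ functions on any Poisson manifold.

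Given $p=(p_1,\dots,p_n)\in\mathbb N^n$, put $N=n+\sum p_i$ and name the variables $x_{ij}$, with $1\le i\le n$ and $0\le j\le p_i$. Call $F\in W_N^q$ *$p$-admissible* if, for every $i$ with $p_i\ge1$, it is alternating in $x_{i1},\dots,x_{ip_i}$ and satisfies the following identity in $W^q_{N+1}$:
$$F|_{(x_{i0},x_{i1})=(a,bc)}=F|_{(x_{i0},x_{i1})=(ab,c)}+F|_{(x_{i0},x_{i1})=(ac,b)}.\tag{1}$$

Let $\mathrm{Symp}$ be the category of symplectic manifolds whose morphisms are generated by open symplectic embeddings and projections $S\times S'\to S$. It is a subcategory of $\mathrm{Pois}$, and it is not closed under cones.

**Theorem C.** *For $\mathcal S=\mathrm{Pois}$ and for $\mathcal S=\mathrm{Symp}$, natural multilinear operations $T:\Omega^{p_1}\times\dots\times\Omega^{p_n}\to\Omega^q$ correspond bijectively to $p$-admissible elements $F\in W_N^q$, through*
$$T(f_{10}\,df_{11}\cdots df_{1p_1},\ \dots,\ f_{n0}\,df_{n1}\cdots df_{np_n})=F\big((f_{ij})\big).\tag{2}$$
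*Hence restriction $\mathrm{Nat}_{\mathrm{Pois}}\to\mathrm{Nat}_{\mathrm{Symp}}$ is an isomorphism, and $\mathrm{Com}\to\mathrm{Nat}_{\mathrm{Symp}}$ is a quasi-isomorphism.*

The case $p=0$, $q=0$ is the stable form of the problem studied by Mathieu [Mt], and I claim no novelty for that case.

For a morphism $\chi:\mathcal P\to\mathrm{Com}$, write $\chi^*\Omega(M)$ for the $\mathcal P$-algebra obtained from the exterior product by restriction along $\chi$. Two algebras are *quasi-isomorphic* if a zigzag of quasi-isomorphisms of algebras connects them.

**Corollary.** *Let $\mathcal S$ be conical or equal to $\mathrm{Symp}$. Let $\mathcal P\to\mathrm{Nat}_{\mathcal S}$ be any morphism of dg operads, and let $\chi:\mathcal P\to\mathrm{Com}$ be the action on $\Omega(\mathrm{point})=\mathbb R$. For every object $M$, the $\mathcal P$-algebra $\Omega(M)$ is quasi-isomorphic to $\chi^*\Omega(M)$.*

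The last theorem drops naturality. An operation on a single manifold $M$ is *local* if
$$\operatorname{supp}T(\alpha_1,\dots,\alpha_n)\subset\bigcap_i\operatorname{supp}\alpha_i.$$
Local operations form a dg operad $\mathrm{Loc}_M$.

**Theorem D.** *Let $M$ be any manifold.*

1. *The operad morphism $\Omega(M)\otimes\mathrm{Com}\to\mathrm{Loc}_M$, $\omega\otimes\mu_n\mapsto\omega\wedge\mu_n$, is a quasi-isomorphism.*
2. *Suppose $M$ is connected, $\mathcal P$ is a dg operad concentrated in degrees $\le0$, and $\rho:\mathcal P\to\mathrm{Loc}_M$ is a morphism. Then $\chi(u)=\rho(u)(1,\dots,1)\,\mu_n$ defines a morphism $\chi:\mathcal P\to\mathrm{Com}$, and the $\mathcal P$-algebra $(\Omega(M),\rho)$ is quasi-isomorphic to $\chi^*\Omega(M)$.*

Part (2) contains the triviality corollaries of [GM] for Poisson and Jacobi manifolds. It applies to every Gerstenhaber, BV or hypercommutative structure on $(\Omega(M),d)$, strict or up to homotopy, that is given by differential operators. These operators may involve a metric, a connection or any other choice. The theorem says nothing about nonlocal constructions, such as those using Green operators.

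### Sources of the ideas and results used

Studying the operad of all natural operations follows Hinich–Schechtman [HS] and Markl [Ma]. The homotopy in Theorem A is a geometric counterpart of the weight homotopy of [GM]. The proof of Theorem D(1) is the classical Spencer resolution argument in several variables. Lemma 6.1 is the rectification argument of [GM].

We use four published results.

- **Multilinear Peetre theorem** ([CGD], [KMS, §19]). A local multilinear operator between sections of vector bundles is, near each point, a polydifferential operator of finite order with smooth coefficients.
- **Local symplectic realizations** ([We, §9]). Every point of a Poisson manifold has an open neighbourhood that is the image of a Poisson submersion from a symplectic manifold.
- **First fundamental theorem for the symplectic group** ([Wy, Ch. VI]). The $\mathrm{Sp}(V)$-invariants in $(V^*)^{\otimes k}$ are spanned by the permutations of tensor powers of the symplectic form.
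- **Hinich's comparison theorem** ([Hi, Theorem 4.7.4]). In characteristic zero, derived extension and restriction of scalars along a quasi-isomorphism of dg operads are inverse equivalences between the homotopy categories of algebras.

We also use that every $p$-form on a manifold is a finite sum of *decomposable* forms $f_0\,df_1\cdots df_p$. This follows by embedding the manifold in a Euclidean space.

## 2. Proof of Theorem A

We start with a standard homogeneity lemma.

**Lemma 2.1.** *Give the coordinates $y_j$ of $\mathbb R^m$ nonzero weights $\nu_j\in\mathbb N^N$, and let $\lambda\in\mathbb R_{>0}^N$ act by $y_j\mapsto\lambda^{\nu_j}y_j$. Suppose a smooth form $\beta$ satisfies $\lambda^*\beta=\lambda_1\cdots\lambda_N\,\beta$ for all $\lambda$. Then $\beta$ is a polynomial form of weight $(1,\dots,1)$, where $dy_j$ has weight $\nu_j$.*

*Proof.* Take $\lambda=(s,\dots,s)$. Each coefficient $b$ of $\beta$ satisfies $b(s\cdot y)=s^eb(y)$ for an integer $e$. A partial derivative $b'$ of order greater than $e$ then satisfies $b'(y)=s^cb'(s\cdot y)$ with $c>0$. Letting $s\to0$ gives $b'=0$. So $\beta$ is polynomial, and comparing monomials gives its weight. ∎

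Let $\mathrm{Man}$ be the category of manifolds and smooth maps. The classification in the first half of the next proof is the multilinear version of the one in [Pa, NS].

**Lemma 2.2.** *The inclusion $\mathrm{Com}\to\mathrm{Nat}_{\mathrm{Man}}$ is a quasi-isomorphism.*

*Proof.* Fix $p\in\mathbb N^n$. On $\mathbb R^N$ with coordinates $x_{ij}$, put $u_i=x_{i0}\,dx_{i1}\cdots dx_{ip_i}$. Every tuple of decomposable forms of degrees $p_1,\dots,p_n$ is a pullback of $(u_1,\dots,u_n)$. So the component of a natural operation $T$ with input degrees $p$ is determined by $\beta=T(u_1,\dots,u_n)$.

Apply multilinearity, naturality under rescaling of the coordinates, and Lemma 2.1. It follows that each monomial of $\beta$ contains exactly one of $x_{ij}$ and $dx_{ij}$ for every $(i,j)$. Translations in $x_{ij}$ with $j\ge1$ fix all the $u_i$, hence fix $\beta$. Thus only $dx_{ij}$ occurs for $j\ge1$. So $\beta$ is a unique linear combination of the forms $d^{e_1}u_1\wedge\dots\wedge d^{e_n}u_n$ with $e\in\{0,1\}^n$.

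Let $P_j$ be the projection onto $j$-forms, with $P_{-1}=0$. We have shown that the elements of $\mathrm{Nat}_{\mathrm{Man}}(n)$ are exactly the possibly infinite linear combinations, with unique coefficients, of the operations
$$\mu_n\circ(d^{e_1}P_{p_1}\otimes\dots\otimes d^{e_n}P_{p_n}),\qquad p\in\mathbb N^n,\ e\in\{0,1\}^n.$$

We have $\partial P_j=dP_j-dP_{j-1}$ and $\partial(dP_j)=0$. Hence $\mathrm{Nat}_{\mathrm{Man}}(1)$ is the cellular cochain complex of $[0,\infty)$, with $P_j$ dual to the vertex $j$ and $-dP_j$ dual to the edge $[j,j+1]$.

Since $\partial\mu_n=0$, the Leibniz rule identifies $\mathrm{Nat}_{\mathrm{Man}}(n)$ with the cellular cochain complex of $[0,\infty)^n$. The displayed operations correspond to cross products of cochains. The space $[0,\infty)^n$ is contractible, so the cohomology is one-dimensional and spanned by the constant $0$-cochain. That cochain is $\mu_n$. ∎

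*Proof of Theorem A.* Ignoring $\tau$ gives an operad morphism $\iota:\mathrm{Nat}_{\mathrm{Man}}\to\mathrm{Nat}_{\mathcal S}$. Every smooth map is a morphism between zero structures, so $(rT)_M=T_{(M,0)}$ defines a morphism $r$ in the other direction. Clearly $r\iota=\mathrm{id}$. By Lemma 2.2, it suffices to show that $\iota r$ is chain homotopic to the identity.

Let $\mathrm{pr}:M\times\mathbb R\to M$ be the projection and let $j_t(x)=(x,t)$. The usual operator
$$K:\Omega(M\times\mathbb R)\to\Omega(M),\qquad K\beta=\int_0^1j_t^*(i_{\partial/\partial t}\beta)\,dt,$$
satisfies $dK+Kd=j_1^*-j_0^*$. For $T\in\mathrm{Nat}_{\mathcal S}(n)$ of degree $k$, define an operation of degree $k-1$ by
$$(hT)_{(M,\tau)}=K\circ T_{C(M,\tau)}\circ(\mathrm{pr}^*)^{\otimes n}.$$
The map $\mathrm{pr}$ need not be a morphism of $\mathcal S$. We use only that $\mathrm{pr}^*$ is a cochain map.

If $f$ is a morphism of $\mathcal S$, then $f\times\mathrm{id}$ is a morphism between the cones. Both $K$ and $\mathrm{pr}^*$ intertwine $f^*$ and $(f\times\mathrm{id})^*$. Thus $hT$ is natural.

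In $\partial(hT)+h(\partial T)$, the two terms containing $d^\otimes$ have coefficients $-(-1)^{k-1}$ and $-(-1)^k$, so they cancel. What remains is
$$(dK+Kd)\circ T_{C(M,\tau)}\circ(\mathrm{pr}^*)^{\otimes n}=(j_1^*-j_0^*)\circ T_{C(M,\tau)}\circ(\mathrm{pr}^*)^{\otimes n}.$$
The maps $j_1:(M,\tau)\to C(M,\tau)$ and $j_0:(M,0)\to C(M,\tau)$ are morphisms of $\mathcal S$, and $\mathrm{pr}\circ j_t=\mathrm{id}$. By naturality, the right side is $T_{(M,\tau)}-T_{(M,0)}$. Hence $\partial h+h\partial=\mathrm{id}-\iota r$. ∎

**Remark 2.3.** The same scaling gives a short proof of the main theorem of [GM] over any field $\Bbbk$ of characteristic zero. Send the product to itself and $i$ to $ti$. This defines a dg operad morphism $\mathcal{EBV}\to\Bbbk[t,dt]\otimes\mathcal{EBV}$, because the order condition is linear in $i$ and
$$[ti,\partial(ti)]=t\,dt\,[i,i]+t^2[i,\partial i]=0.$$
At $t=1$ it is the identity, and at $t=0$ it is the retraction onto $\mathrm{Com}$. Integration over $[0,1]$ gives a chain homotopy between them.

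## 3. Proof of Theorem B

We may assume $r\ge2$. Fix $n>(r+1)(r+2)$.

Let $V=\mathbb R^{2m}$ with its standard symplectic structure, and let $\Lambda=\Lambda V^*$ be the space of constant forms. A natural operation commutes with translations and with $\mathrm{Sp}(V)$. So restriction to constant forms is a morphism of graded operads
$$\mathrm{Nat}_{\mathrm{Pois}}\to E_m,\qquad E_m(s)=\mathrm{Hom}_{\mathrm{Sp}(V)}(\Lambda^{\otimes s},\Lambda).$$
We compare two dimensions as $m\to\infty$.

**An upper bound for composites.** The module $\Lambda$ is self-dual, so $E_m(s)\cong(\Lambda^{\otimes(s+1)})^{\mathrm{Sp}(V)}$. By the first fundamental theorem and complete reducibility, this algebra is generated by the quadratic elements $\omega_{ij}$, $0\le i\le j\le s$, obtained by placing the symplectic form in the factors $i$ and $j$. These elements commute and satisfy $\omega_{ij}^{2m+1}=0$. Therefore
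$$\dim E_m(s)\le(2m+1)^{(s+1)(s+2)/2}.$$

In an $n$-ary composite of operations of arity $\le r$, absorb each unary operation into an adjacent operation. The result is indexed by a rooted tree with $n$ labelled leaves and at most $n-1$ vertices, each of arity between $2$ and $r$. The number $c$ of such trees does not depend on $m$. Hence these composites span a subspace of $E_m(n)$ of dimension at most
$$c\,(2m+1)^{(n-1)(r+1)(r+2)/2}.\tag{3}$$

**A lower bound for all operations.** On a Poisson manifold, define for $1\le i<j\le n$ the endomorphism
$$c_{ij}=\sum_{u,v}\pi^{uv}\,\iota_u^{(i)}\iota_v^{(j)}$$
of the bundle $(\Lambda T^*M)^{\otimes n}$. Here $\iota^{(i)}_u$ contracts the $u$-th coordinate vector field into the $i$-th factor, with Koszul signs. The $c_{ij}$ are independent of coordinates, commute with each other, and commute with pullback by Poisson maps. So every family $a=(a_{ij})_{i<j}$ of non-negative integers gives a natural operation
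$$T_a=\mu_n\circ\prod_{i<j}c_{ij}^{a_{ij}}.$$

We claim that the $T_a$ with $\sum a_{ij}\le m$ are linearly independent in $E_m(n)$. View a family $b$ with $\sum b_{ij}\le m$ as a multigraph on $\{1,\dots,n\}$, and give each edge $e$ its own Darboux pair $(q_e,p_e)$ on $V$. Let $\alpha^b_i$ be the product of the $dq_e$ over edges with smaller endpoint $i$ and the $dp_e$ over edges with larger endpoint $i$.

On $\alpha_1^b\otimes\dots\otimes\alpha^b_n$, the operator $c_{ij}$ can only remove a pair $dq_e,dp_e$ with $e$ joining $i$ and $j$. Hence the degree zero part of $T_a(\alpha^b_1,\dots,\alpha^b_n)$ is $\pm\prod b_{ij}!$ if $a=b$, and zero otherwise. This proves the claim.

The image of $\mathrm{Nat}_{\mathrm{Pois}}(n)$ in $E_m(n)$ therefore has dimension at least $\binom{m+k}{k}$, where $k=n(n-1)/2$. This is a polynomial in $m$ of degree $k>(n-1)(r+1)(r+2)/2$, so it exceeds (3) for large $m$. ∎

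## 4. Proof of Theorem C

The main step treats operations whose inputs are functions.

**Proposition 4.1.** *Let $T:(\Omega^0)^N\to\Omega^q$ be a multilinear operation natural on $\mathrm{Symp}$. There is a unique $F\in W_N^q$ such that $T(f_1,\dots,f_N)=F(f_1,\dots,f_N)$ on all symplectic manifolds.*

*Proof.* The operation $T$ commutes with restriction to open subsets. By the Peetre theorem it is locally polydifferential. We can therefore differentiate the naturality identity along the local flow of a Hamiltonian vector field $X_H=\{H,-\}$. This gives
$$\mathcal L_{X_H}T(f_1,\dots,f_N)=\sum_iT(f_1,\dots,\{H,f_i\},\dots,f_N).\tag{4}$$

*Step 1: a model.* Let $\mathfrak g$ be the quotient of $L_N$ by all brackets of length greater than $N$, with generators $x_1,\dots,x_N$. Let $G$ be the corresponding simply connected nilpotent Lie group, and put $Y=T^*G$.

For $v\in\mathfrak g$, let $m_v$ be the fibrewise linear function on $Y$ defined by the left-invariant vector field $v^L$. Choose the sign of the symplectic form so that
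$$\{m_v,m_w\}=m_{[v,w]},\qquad\{m_v,\psi\}=v^L\psi\quad(\psi\in C^\infty(G)).$$
The $m_v$ define a Poisson map $m:Y\to\mathfrak g^*$. Under the left trivialization $Y\cong G\times\mathfrak g^*$, it is the second projection. Put
$$\beta=T_Y(m_{x_1},\dots,m_{x_N}).$$

We show that $\beta$ is a pullback along $m$. Let $\kappa$ be the function on $Y$ defined by a right-invariant vector field. It Poisson commutes with every $m_v$. As $\kappa$ varies, the fields $X_\kappa$ span the tangent spaces of the fibres of $m$.

Let $s$ be a Darboux coordinate on $\mathbb R^2$. By naturality, the value of $T$ on the functions $m_{x_i}$ on $Y\times\mathbb R^2$ is the pullback of $\beta$. Applying (4) there with $H=s\kappa$ gives
$$0=\mathcal L_{sX_\kappa+\kappa X_s}\beta=s\,\mathcal L_{X_\kappa}\beta+ds\wedge i_{X_\kappa}\beta.$$
Hence $\mathcal L_{X_\kappa}\beta=0$ and $i_{X_\kappa}\beta=0$. The fibres of $m$ are connected, so $\beta=m^*F$ for a unique smooth $q$-form $F$ on $\mathfrak g^*$.

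For $\lambda\in\mathbb R_{>0}^N$, the automorphism $x_i\mapsto\lambda_ix_i$ of $\mathfrak g$ induces a symplectomorphism of $Y$ that pulls $m_v$ back to $m_{\lambda\cdot v}$. Naturality and multilinearity give $\lambda^*F=\lambda_1\cdots\lambda_NF$. By Lemma 2.1, $F$ lies in the multilinear part of $\mathrm{Sym}(\mathfrak g)\otimes\Lambda^q(d\mathfrak g)$. That part is $W^q_N$, because a Lie monomial without repeated variables has length at most $N$.

Thus there is exactly one $F\in W_N^q$ with $\beta=F(m_{x_1},\dots,m_{x_N})$. This proves uniqueness.

*Step 2: the model determines $T$.* Replacing $T$ by $T-F$, we may assume $\beta=0$, and we must prove $T=0$. We use a formal version of the standard untwisting of a diagonal action on $S\times T^*G$.

Let $S$ be symplectic and let $f_1,\dots,f_N\in C^\infty(S)$. Put $R=\mathbb R[\varepsilon]/(\varepsilon^{N+1})$, and extend all operations $R$-multilinearly. Brackets of length greater than $N$ in the $\varepsilon f_i$ vanish. So there is a Lie algebra morphism
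$$\varphi:\mathfrak g\to C^\infty(S)\otimes\varepsilon R,\qquad\varphi(x_i)=\varepsilon f_i.$$

Identify $G$ with $\mathfrak g$ by the exponential map, and write $y$ for its variable point. For a polynomial map $u:\mathfrak g\to\mathfrak g$, regard $\varphi(u(y))$ as an element of $C^\infty(S\times Y)\otimes R$. Put
$$H=\varphi(y),\qquad D=\{H,-\}.$$
The operator $D$ is nilpotent because $H$ is divisible by $\varepsilon$.

Functions of $y$ Poisson commute with each other and with functions on $S$. Therefore
$$D\,\varphi(u(y))=\varphi(\mathrm{ad}_y\,u(y)).$$
In exponential coordinates, $v^L(y)=\frac{\mathrm{ad}_y}{1-e^{-\mathrm{ad}_y}}v$. Therefore
$$Dm_v=-\varphi\Big(\frac{\mathrm{ad}_y}{1-e^{-\mathrm{ad}_y}}\,v\Big).$$
Summing the exponential series gives
$$e^{-D}m_v=m_v-\varphi\Big(\frac{e^{-\mathrm{ad}_y}-1}{\mathrm{ad}_y}\cdot\frac{\mathrm{ad}_y}{1-e^{-\mathrm{ad}_y}}\,v\Big)=m_v+\varphi(v).$$

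Now exponentiate (4) on $S\times Y$; all the series are finite. We obtain
$$T(m_{x_1}+\varepsilon f_1,\dots,m_{x_N}+\varepsilon f_N)=e^{-\mathcal L_{X_H}}\,T(m_{x_1},\dots,m_{x_N}).$$
The right side is zero, by naturality for $S\times Y\to Y$ and because $\beta=0$. The coefficient of $\varepsilon^N$ on the left is the pullback of $T_S(f_1,\dots,f_N)$ along $S\times Y\to S$. Hence $T_S(f_1,\dots,f_N)=0$. ∎

*Proof of Theorem C.* Fix $p$ and $q$. Let $A$ be the space of $p$-admissible elements of $W_N^q$. Let $B_{\mathcal S}$ be the space of natural operations of the given type on $\mathcal S$. We construct maps
$$A\longrightarrow B_{\mathrm{Pois}}\longrightarrow B_{\mathrm{Symp}}\longrightarrow A.$$

*The first map.* Let $F\in A$. On a chart $U$ of a Poisson manifold, with coordinates $y^c$, write each input form uniquely as $\sum_Ia_I\,dy^I$ with increasing multi-indices $I$. Define a polydifferential operator $T_U$ by applying (2) to these particular decompositions.

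We check that (2) then holds for all functions $f_{ij}$ on $U$. Both sides are polydifferential in the $f_{ij}$, so it suffices to treat polynomials. By alternation, (1) holds for every pair of slots $(x_{i0},x_{ij})$ with $j\ge1$. Display only these two slots. Taking $b=c=1$ in (1) gives $F(a,1)=0$. Induction on the degree of a polynomial $g$ then gives
$$F(a,g)=\sum_cF\Big(a\,\frac{\partial g}{\partial y^c},\,y^c\Big).$$
Applying this in every slot with $j\ge1$, and using alternation, proves (2).

Formula (2) determines $T_U$ independently of the coordinates, so the $T_U$ glue. The resulting operation is natural because the right side of (2) commutes with Poisson maps.

*The second map* is restriction. It is injective because local symplectic realizations exist and pullback along a surjective submersion is injective.

*The third map.* For $T\in B_{\mathrm{Symp}}$, the left side of (2) is a natural $N$-linear operation on functions. By Proposition 4.1 it is given by a unique $F\in W_N^q$. That operation satisfies the alternation identities and (1). By uniqueness in Proposition 4.1, for $N$ and for $N+1$ variables, $F$ satisfies them too. So $F\in A$. The map $T\mapsto F$ is injective because decomposable forms span.

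The composite of the three maps is the identity of $A$, and the last two are injective. Hence all three are bijective. An element of $\mathrm{Nat}_{\mathcal S}(n)$ of degree $k$ is an arbitrary family of such components, indexed by $p$, with $q=k+\sum p_i$. So $\mathrm{Nat}_{\mathrm{Pois}}\cong\mathrm{Nat}_{\mathrm{Symp}}$, and the last assertion follows from Theorem A. ∎

**Remark 4.2.** The projections in $\mathrm{Symp}$ cannot be omitted. Multiplication by the symplectic form is a cocycle of degree $2$ that is natural for open symplectic embeddings. It is not a coboundary, since it acts nontrivially on the cohomology of $S^2$.

## 5. Proof of Theorem D(1)

The map
$$\mathrm{ev}:\mathrm{Loc}_M(n)\to\Omega(M),\qquad T\mapsto T(1,\dots,1),$$
is a cochain map because $d1=0$. It is a left inverse of $\omega\mapsto\omega\wedge\mu_n$. So it suffices to show that $\mathrm{ev}$ is a quasi-isomorphism.

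Let $C^{p,q}$ be the space of local operations from the part of $\Omega(M)^{\otimes n}$ of total degree $p$ to $\Omega^q(M)$. Then $\mathrm{Loc}_M(n)$ is the total complex of a bounded double complex with terms $C^{p,q}$. It is enough to prove, for each $q$, that the sequence
$$\cdots\longrightarrow C^{2,q}\longrightarrow C^{1,q}\longrightarrow C^{0,q}\xrightarrow{\ \mathrm{ev}\ }\Omega^q(M)\longrightarrow0\tag{5}$$
is exact, where the unlabelled maps are $T\mapsto T\circ d^\otimes$.

Local operations form sheaves. All maps in (5) are linear for the action of $C^\infty(M)$ by multiplication on the output. Local preimages can therefore be patched with a partition of unity, and it suffices to prove exactness on germs at a point $x$.

Choose coordinates at $x$, and let $m=\dim M$. Let $B^p$ be the space of scalar-valued polydifferential operators with constant coefficients on $n$ forms of total degree $p$. By the Peetre theorem, the space of germs of $C^{p,q}$ at $x$ is $\Omega^q_x\otimes_{\mathbb R}B^p$. Since $d$ has constant coefficients, the germ of (5) is $\Omega_x^q$ tensored with
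$$\cdots\to B^1\to B^0\to\mathbb R\to0.\tag{6}$$

Apply an operator to polynomial forms and evaluate at the origin. This identifies $B^p$ with the graded dual, with respect to polynomial degree, of the space of $p$-forms in
$$\Omega_{\mathrm{poly}}(\mathbb R^m)^{\otimes n}=\Omega_{\mathrm{poly}}(\mathbb R^{mn}).$$
Under this identification, (6) is the graded dual of
$$0\to\mathbb R\to\Omega^0_{\mathrm{poly}}(\mathbb R^{mn})\to\Omega^1_{\mathrm{poly}}(\mathbb R^{mn})\to\cdots.$$
This sequence is exact by the polynomial Poincaré lemma. ∎

## 6. Consequences for algebras

**Lemma 6.1.** *Let $\iota:\mathrm{Com}\to\mathcal Q$ be a quasi-isomorphism of dg operads, and let $e:\mathcal Q\to\mathrm{Com}$ be a morphism with $e\iota=\mathrm{id}$. Then every $\mathcal Q$-algebra $A$ is quasi-isomorphic to $e^*\iota^*A$.*

*Proof.* Choose a cofibrant replacement $\widetilde A\to\iota^*A$ in $\mathrm{Com}$-algebras. Let $\iota_!$ denote extension of scalars. By Hinich's theorem, the unit $\widetilde A\to\iota^*\iota_!\widetilde A$ is a quasi-isomorphism.

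The $\mathcal Q$-algebras $A$ and $e^*\iota^*A$ have the same restriction along $\iota$. So the replacement map has two adjoints
$$A\longleftarrow\iota_!\widetilde A\longrightarrow e^*\iota^*A.$$
Composing either with the unit gives the replacement map. Hence both are quasi-isomorphisms. ∎

*Proof of the Corollary.* The endomorphism operad of $\Omega(\mathrm{point})=\mathbb R$ is $\mathrm{Com}$. So evaluation on the point is a retraction $e:\mathrm{Nat}_{\mathcal S}\to\mathrm{Com}$. By Theorem A or Theorem C, Lemma 6.1 applies with $\mathcal Q=\mathrm{Nat}_{\mathcal S}$ and $A=\Omega(M)$. Restrict the resulting zigzag along $\mathcal P\to\mathrm{Nat}_{\mathcal S}$. ∎

*Proof of Theorem D(2).* Let $\mathcal Q\subset\mathrm{Loc}_M$ be the dg suboperad consisting of all operations of negative degree and all cocycles of degree $0$. It contains $\mathrm{Com}$. It also contains $\rho(\mathcal P)$, because $\mathcal P$ vanishes in positive degrees. By part (1) and the connectedness of $M$, the inclusion $\mathrm{Com}\to\mathcal Q$ is a quasi-isomorphism.

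For $T\in\mathcal Q(n)$, the form $T(1,\dots,1)$ is zero if $T$ has negative degree. If $T$ has degree $0$, it is a closed function, hence a constant. It follows that
$$e(T)=T(1,\dots,1)\,\mu_n$$
is compatible with compositions, permutations and differentials. It restricts to the identity on $\mathrm{Com}$, and $\chi=e\rho$. Apply Lemma 6.1 to $A=\Omega(M)$ and restrict along $\rho$. ∎

## References

[BL] C. Braun, A. Lazarev, *Homotopy BV algebras in Poisson geometry*, arXiv:1304.6373.

[CGD] M. Cahen, S. Gutt, M. De Wilde, *Local cohomology of the algebra of $C^\infty$ functions on a connected manifold*, Lett. Math. Phys. 4 (1980), 157–167.

[CW] J. Cirici, S. O. Wilson, *Homotopy BV-algebras in Hermitian geometry*, arXiv:2403.12314.

[FH] D. Freed, M. Hopkins, *Chern–Weil forms and abstract homotopy theory*, Bull. Amer. Math. Soc. 50 (2013), 431–468.

[FM] D. Fiorenza, M. Manetti, *Formality of Koszul brackets and deformations of holomorphic Poisson manifolds*, arXiv:1109.4309.

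[GM] A. Guan, F. Muro, *Operations on the de Rham cohomology of Poisson and Jacobi manifolds*, arXiv:2312.07321.

[Gr] P. Grozman, *On bilinear invariant differential operators acting on tensor fields on the symplectic manifold*, arXiv:math/0101266.

[Hi] V. Hinich, *Homological algebra of homotopy algebras*, Comm. Algebra 25 (1997), 3291–3323.

[HS] V. Hinich, V. Schechtman, *On homotopy limit of homotopy algebras*, in Lecture Notes in Math. 1289, Springer, 1987.

[KMS] I. Kolář, P. W. Michor, J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.

[Ma] M. Markl, *Cohomology operations and the Deligne conjecture*, Czechoslovak Math. J. 57 (2007), 473–503.

[Mt] O. Mathieu, *The symplectic operad*, in Functional Analysis on the Eve of the 21st Century, Vol. 1, Birkhäuser, 1995.

[NS] J. Navarro, J. B. Sancho, *Natural operations on differential forms*, arXiv:1412.0840.

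[Pa] R. Palais, *Natural operations on differential forms*, Trans. Amer. Math. Soc. 92 (1959), 125–141.

[RS] Q. Ren, T. Schedler, *On the asymptotic $S_n$-structure of invariant differential operators on symplectic manifolds*, arXiv:1006.0268.

[ST] G. Sharygin, D. Talalaev, *On the Lie-formality of Poisson manifolds*, J. K-Theory 2 (2008), 361–384.

[We] A. Weinstein, *The local structure of Poisson manifolds*, J. Differential Geom. 18 (1983), 523–557.

[Wy] H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
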